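\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{{\mathbf n}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ind}{\mathsf{I}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Hypersonic limit via particle paths]
{Hypersonic limit of steady Euler flows passing a straight wedge
via particle paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qu, Yuan and Zhao proved that the steady Euler flow with a shock attached to
a straight wedge converges vaguely, as the adiabatic exponent $\gamma$
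decreases to $1$, to a measure solution with mass concentrated on the wedge.
We give a short, self-contained proof of their theorem. When the density is
written as an integral along particle paths, the shock solutions and the
concentrated solution are given by one formula, which depends continuously
on the slope of the shock. The Euler equations then follow by integrating
along straight lines, and the limit by dominated convergence. No shock
polar, asymptotic expansion, or differential equation for the weights of
the Dirac measures is needed.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

We consider a uniform stream of polytropic gas that meets a straight wedge.
If the total enthalpy is kept fixed in the natural scaling, the Mach number
of the stream tends to infinity exactly when the adiabatic exponent $\gamma$
tends to $1$. Newton's theory of hypersonic flow (see \cite[chapter 3]{A} and
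\cite[chapter 3]{HP}) predicts that the gas behind the shock then collapses
onto the wedge and exerts on it the pressure $\sin^2\theta$, where $\theta$
is the angle of the wedge.

Concentration of mass in a limit of shock solutions is familiar from the work
of Chen and Liu \cite{CL} on one-dimensional Riemann problems. For the wedge,
Qu, Yuan and Zhao \cite{QYZ} introduced a notion of measure solution and
justified Newton's prediction as a vague limit of measures
\cite[Theorem 4.1]{QYZ}. Their framework has since been applied to curved
ramps \cite{JQY}, to cones with attack angle \cite{QSY}, and to hypersonic
similarity \cite{KLY}. The analogous convergence theorem for straight cones
was proved by Li, Qu, Su and Yuan \cite{LQSY}.

The proof in \cite{QYZ} has three parts. The implicit function theorem is
applied to the shock polar, to find the rates at which the density blows up
and the shock approaches the wedge. Next, the limit solution is constructed
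separately, by deriving and solving differential equations for the weights
of Dirac measures; this is also the method of \cite{JQY,QSY}. Finally the two
rates are multiplied, and the resulting limits of the fluxes are compared
with those weights.

Here we replace the three parts by one construction. A particle that enters
at height $h$ moves horizontally until it meets a ray $y=\sigma x$, and then
moves parallel to the wedge. In terms of $h$ and the time $t$ along the path,
the element of mass is $\dd t\,\dd h$, however thin the shock layer may be.
This description remains valid when the ray lies on the wedge. So a single
computation verifies the Euler equations for the shock solutions and for
their limit, and no unbounded quantity occurs in the passage to the limit.
Moreover, the equation of state is linear in $\gamma-1$ once $\sigma$ is
given, so the intermediate value theorem suffices to find the shock.

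We remark that the ingredients are classical. Lemma \ref{lem21} is a form of
the oblique shock relations \cite{A,CF}, which we prove for completeness.
Prescribing the shock and then arguing by continuity is also the approach to
existence in \cite{LQSY}, where the unknown is the angle of the cone. The
label $h$ is the stream function, long used in the theory of thin shock
layers \cite{HP}, and describing concentrated mass through particle paths is
standard for sticky particles \cite{BG,ERS}. The theorem and the notion of
solution are due to \cite{QYZ}. Our contribution is the shorter proof.

In \S\ref{sec2} we state the problem and find its attached shocks. In
\S\ref{sec3} we recall the definition of measure solutions and construct them
from particle paths. In \S\ref{sec4} we pass to the limit, and collect the
results as Theorem \ref{thm41}.

\section{The wedge problem and its shock solutions}\label{sec2}

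\subsection{Formulation of the problem}\label{sec21}

Let $\epsilon=\gamma-1\ge0$. The density $\rho$, velocity $q=(u,v)$, total
enthalpy $E$ and pressure $p$ of a steady flow satisfy
\begin{gather}
\dv(\rho q)=0,\qquad \dv(\rho q\otimes q)+\nabla p=0,\qquad
\dv(\rho Eq)=0,\label{euler}\\
p=\frac{\epsilon}{1+\epsilon}\,\rho\Big(E-\frac12|q|^2\Big).\label{state}
\end{gather}
Fix $\theta\in(0,\pi/2)$ and put $a=\tan\theta$. The region of the gas and
the surface of the wedge are
\[
\Omega=\{x>0,\ y>ax\},\qquad W=\{x\ge0,\ y=ax\},
\]
and $\n=(\sin\theta,-\cos\theta)$ is the outward unit normal of $\Omega$ on
$W$. In dimensionless variables, the boundary conditions are
\begin{equation}\label{bc}
v=au\ \text{ on } W,\qquad
(\rho,q,E)=(1,q_0,E_0)\ \text{ on } \{x=0,\ y>0\},
\end{equation}
where $q_0=(1,0)$ and $E_0>1/2$ is fixed. With $E_0'=E_0-1/2$, the pressure
and the Mach number of the incoming stream are given by
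\[
p_0=\frac{\epsilon E_0'}{1+\epsilon},\qquad \frac1{M_0^2}=\epsilon E_0'.
\]
Thus the hypersonic limit $M_0\to\infty$ is the limit $\epsilon\to0$.

\subsection{Attached shocks of a given slope}\label{sec22}

For $\sigma\ge a$, the vector $N=(1,-1/\sigma)$ is normal to the ray
$y=\sigma x$. Set
\begin{equation}\label{data}
q_1=(u_1,v_1)=\frac{(1,a)}{1+a\sigma},\qquad
P=\frac{a\sigma}{1+a\sigma},\qquad
J=q_1\cdot N=\frac{1-a/\sigma}{1+a\sigma}.
\end{equation}
Then $q_1$ is parallel to $W$, $0\le J<1$, and
\begin{equation}\label{jump}
q_0-q_1=PN.
\end{equation}

\begin{lemma}\label{lem21}
Let $\sigma>a$. A shock along $y=\sigma x$ joins the incoming stream to a
constant state satisfying \eqref{state} and $v=au$ if and only if
\begin{equation}\label{f}
\epsilon=f(\sigma):=\frac{JP}{(1-J)(E_0'+P/2)}.
\end{equation}
That state is $(\rho,q,E,p)=(1/J,\,q_1,\,E_0,\,p_0+P)$.
\end{lemma}

\begin{proof}
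Since $q_0\cdot N=1$, the Rankine-Hugoniot conditions of \eqref{euler} reduce
to
\[
\rho\,q\cdot N=1,\qquad q_0-q=(p-p_0)N,\qquad E=E_0.
\]
As $N$ is not parallel to $W$, exactly one value of $p-p_0$ makes $q$
parallel to $W$, and by \eqref{jump} this value is $P$. This gives the stated
formulas. The pressure rises across the shock because $P>0$.

It remains to impose \eqref{state}. By \eqref{jump},
$1-|q_1|^2=PN\cdot(q_0+q_1)=P(1+J)$. So \eqref{state}, multiplied by
$(1+\epsilon)J$, reads
\[
\epsilon JE_0'+(1+\epsilon)JP=\epsilon E_0'+\frac\epsilon2P(1+J),
\]
which is \eqref{f}.
\end{proof}

The function $f$ is continuous on $[a,\infty)$, vanishes at $a$, and is
positive on $(a,\infty)$. For $\epsilon\ge0$, define
\begin{equation}\label{slope}
\sigma^\epsilon=
\begin{cases}
\min\{\sigma\ge a: f(\sigma)=\epsilon\},&\text{if this set is not empty},\\
a,&\text{otherwise}.
\end{cases}
\end{equation}
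For any $s>a$, the intermediate value theorem gives $a<\sigma^\epsilon<s$
whenever $0<\epsilon<f(s)$. Hence an attached shock exists for all small
$\epsilon>0$, and
\begin{equation}\label{limslope}
\lim_{\epsilon\to0}\sigma^\epsilon=a=\sigma^0.
\end{equation}

\begin{remark}\label{rm21}
Since $P$ increases with $\sigma$, \eqref{slope} selects the weakest attached
shock. For small $\epsilon$, this is the shock studied in \cite{QYZ}. Indeed,
the slope of that shock also tends to $a$, and the nonconstant rational
function $f$ is one-to-one on some interval $[a,s]$ with $s>a$.
\end{remark}

\section{Measure solutions and particle paths}\label{sec3}

We write $\langle m,\phi\rangle=\int\phi\,\dd m$, and denote by $\LL^2$ the
Lebesgue measure and by $\ind_A$ the characteristic function of a set $A$.
Functions in $C_0(\R^2)$ and $C_0^1(\R^2)$ have compact support, and vague
convergence means convergence against every $\phi\in C_0(\R^2)$. The Dirac
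measure on $W$ with weight $w$ is taken with respect to arc length:
\[
\langle w\delta_W,\phi\rangle
=\int_0^\infty w(x)\phi(x,ax)\,\frac{\dd x}{\cos\theta}.
\]

\subsection{Definition of measure solutions}\label{sec31}

The following is \cite[Definition 3.2]{QYZ} in vector notation. The relations
imposed there on Radon-Nikodym derivatives appear here as \eqref{flux}, with
denominators cleared.

\begin{definition}\label{def31}
Let $\epsilon\ge0$. Let $\varrho$ be a nonnegative Radon measure on
$\overline\Omega$, and let $q=(u,v)$ and $E$ be functions such that the fluxes
\begin{equation}\label{flux}
(m^k)_{k=0}^3=(1,u,v,E)\,u\varrho,\qquad
(n^k)_{k=0}^3=(1,u,v,E)\,v\varrho
\end{equation}
are Radon measures. We call $(\varrho,u,v,E)$ a \emph{measure solution} of
\eqref{euler}--\eqref{bc} if there are a Radon measure $\wp\ll\varrho$ and a
locally integrable vector field $w_p$ on $W$, parallel to $\n$, with the
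following properties.
\begin{itemize}
\item[i)] For every $\phi\in C_0^1(\R^2)$, with
$\cI(\phi)=\int_0^\infty\phi(0,y)\,\dd y$,
\begin{gather}
\langle\varrho,q\cdot\nabla\phi\rangle+\cI(\phi)=0,\qquad
\langle\varrho,Eq\cdot\nabla\phi\rangle+E_0\cI(\phi)=0,\label{mass}\\
\langle\varrho,(q\cdot\nabla\phi)q\rangle+\langle\wp,\nabla\phi\rangle
+\langle w_p\delta_W,\phi\rangle+(1+p_0)\cI(\phi)q_0=0.\label{mom}
\end{gather}
\item[ii)] Near any point of $\Omega$ around which $\varrho=\rho\LL^2$ and
$\wp=p\LL^2$, equation \eqref{state} holds almost everywhere, and the
pressure increases when the gas crosses a discontinuity.
\end{itemize}
\end{definition}

The vector $-w_p$ is the force per unit area that the gas exerts on the wedge.

\subsection{A family of measure solutions for $\sigma\ge a$}\label{sec32}

Fix $\sigma\ge a$. A particle entering at $(0,h)$ travels with velocity $q_0$
to the point $(h/\sigma,h)$, and continues with velocity $q_1$. The two parts
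of these paths define measures $\mu_0$ and $\mu_1$:
\begin{equation}\label{paths}
\begin{aligned}
\langle\mu_0,\phi\rangle
&=\int_0^\infty\!\!\int_0^{h/\sigma}\phi(t,h)\,\dd t\,\dd h,\\
\langle\mu_1,\phi\rangle
&=\int_0^\infty\!\!\int_0^\infty
\phi\big((h/\sigma,h)+tq_1\big)\,\dd t\,\dd h.
\end{aligned}
\end{equation}
Let $\Omega_1=\{ax<y<\sigma x\}$, which is empty if $\sigma=a$. Then
$\mu_0=\ind_{\Omega\setminus\Omega_1}\LL^2$, and
\begin{equation}\label{mu1}
\mu_1=\frac1J\,\ind_{\Omega_1}\LL^2\quad\text{if }\sigma>a,\qquad
\mu_1=\frac{x\sin\theta}{\cos^2\theta}\,\delta_W\quad\text{if }\sigma=a.
\end{equation}
Indeed, for $\sigma>a$ the linear map $(t,h)\mapsto(h/\sigma,h)+tq_1$ has
determinant $J>0$ and takes the open quadrant onto $\Omega_1$. For $\sigma=a$
we have $q_1=(1,a)\cos^2\theta$, and the substitution $x=h/a+t\cos^2\theta$
gives
\[
\langle\mu_1,\phi\rangle
=\int_0^\infty\!\!\int_0^{ax}\frac{\phi(x,ax)}{\cos^2\theta}\,\dd h\,\dd x
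=\int_0^\infty\frac{x\sin\theta}{\cos^2\theta}\,\phi(x,ax)\,
\frac{\dd x}{\cos\theta}.
\]
In both cases we now set
\begin{equation}\label{sol}
\begin{gathered}
\varrho=\mu_0+\mu_1,\qquad E=E_0,\qquad
(q,p)=\begin{cases}
(q_0,\,p_0)&\text{on }\Omega\setminus\Omega_1,\\
(q_1,\,p_0+P)&\text{on }\Omega_1\cup W,
\end{cases}\\
\wp=p\,\ind_\Omega\LL^2,\qquad w_p=-(p_0+P)\n.
\end{gathered}
\end{equation}
Note that $q=q_i$ holds $\mu_i$-almost everywhere for $i=0,1$.

\begin{lemma}\label{lem31}
Let $\epsilon\ge0$. If $\sigma=a$ or $f(\sigma)=\epsilon$, then \eqref{sol}
is a measure solution.
\end{lemma}

\begin{proof}
1. The functions $q$ and $E$ are bounded, $w_p$ is parallel to $\n$, and
$\wp\ll\ind_\Omega\LL^2\ll\varrho$. For $\sigma=a$, the open set $\Omega$
contains only the incoming stream, so ii) holds. For $\sigma>a$, ii) follows
from \eqref{mu1} and Lemma \ref{lem21}.

2. Let $\phi\in C_0^1(\R^2)$ and
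$\cS(\phi)=\int_0^\infty\phi(h/\sigma,h)\,\dd h$. Along each part of a path,
$q_i\cdot\nabla\phi$ is the derivative of $\phi$ with respect to $t$.
Therefore
\[
\langle\mu_0,q_0\cdot\nabla\phi\rangle=\cS(\phi)-\cI(\phi),\qquad
\langle\mu_1,q_1\cdot\nabla\phi\rangle=-\cS(\phi).
\]
Adding these identities gives \eqref{mass}. Next, the divergence theorem gives
\[
\int_\Omega\nabla\phi=\langle\delta_W,\phi\rangle\n-\cI(\phi)q_0,\qquad
\int_{\Omega_1}\nabla\phi=\langle\delta_W,\phi\rangle\n-\cS(\phi)N.
\]
The second formula holds for $\sigma=a$ too, since then $N=\n/\sin\theta$ and
$\cS(\phi)=\langle\delta_W,\phi\rangle\sin\theta$. As
$\wp=(p_0\ind_\Omega+P\ind_{\Omega_1})\LL^2$, the terms containing
$\cI(\phi)$ or $\delta_W$ cancel on the left side of \eqref{mom}. What remains
is
\[
(q_0-q_1-PN)\,\cS(\phi),
\]
which vanishes by \eqref{jump}.
\end{proof}

\begin{remark}\label{rm31}
Since $J<1-P$, we have $f<1/E_0'$. So there is no attached shock when
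$\epsilon\ge1/E_0'$, and the shock solutions of \cite[\S2.2]{QYZ} are
available only in a bounded range of $\epsilon$. The case $\sigma=a$ of Lemma
\ref{lem31} supplies a measure solution for the remaining $\epsilon$, though
we do not claim that it is the physical flow. That concentrated solutions can
be constructed at finite Mach numbers was observed, for cones, in
\cite[\S2]{QSY}.
\end{remark}

\section{Convergence in the hypersonic limit}\label{sec4}

For each $\epsilon\ge0$, take the measure solution \eqref{sol} with
$\sigma=\sigma^\epsilon$, and mark the corresponding quantities by a
superscript $\epsilon$. By \eqref{data} and \eqref{limslope}, as
$\epsilon\to0$,
\begin{equation}\label{limdata}
q_1^\epsilon\to q_1^0=(\cos^2\theta,\ \sin\theta\cos\theta),\qquad
P^\epsilon\to\sin^2\theta,\qquad p_0^\epsilon\to0.
\end{equation}

Let $\phi\in C_0(\R^2)$ vanish outside $[-R,R]^2$. The first integrand in
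\eqref{paths}, extended by zero for $t>h/\sigma^\epsilon$, vanishes unless
$t,h\le R$. The second vanishes unless $h+tv_1^\epsilon\le R$. Since
$v_1^\epsilon$ has a positive limit, both are supported in a fixed bounded set
for small $\epsilon$. They are bounded by $\sup|\phi|$ and converge almost
everywhere to the integrands for $\epsilon=0$. By dominated convergence,
\[
\mu_0^\epsilon\to\mu_0^0,\qquad \mu_1^\epsilon\to\mu_1^0
\qquad\text{vaguely}.
\]
The density and each of the fluxes \eqref{flux} have the form
$g(q_0)\mu_0^\epsilon+g(q_1^\epsilon)\mu_1^\epsilon$ with a fixed polynomial
$g$. Hence they all converge vaguely to their values at $\epsilon=0$.

Finally, each point of $\Omega$ lies outside $\Omega_1^\epsilon$ for small
$\epsilon$. So by \eqref{limdata}, $q^\epsilon$ and $p^\epsilon$ converge
pointwise and boundedly on $\Omega\cup W$ to their values at $\epsilon=0$. In
particular $\wp^\epsilon\to0$ vaguely and
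$w_p^\epsilon\to-(\sin^2\theta)\n$.

Reading off the solution for $\epsilon=0$ from \eqref{mu1} and \eqref{sol},
we have proved the theorem of Qu, Yuan and Zhao.

\begin{theorem}\label{thm41}
Let $\theta\in(0,\pi/2)$ and $E_0>1/2$. For every $\epsilon=\gamma-1\ge0$,
problem \eqref{euler}--\eqref{bc} has a measure solution, given by
\eqref{sol} with $\sigma=\sigma^\epsilon$. It is the piecewise constant flow
with the weakest attached shock whenever such a shock exists, and in
particular for all small $\epsilon>0$. For $\epsilon=0$, it is the singular
measure solution
\begin{gather*}
\varrho=\ind_\Omega\LL^2+\frac{x\sin\theta}{\cos^2\theta}\,\delta_W,
\qquad E=E_0,\\
u=\ind_\Omega+(\cos^2\theta)\ind_W,\qquad
v=(\sin\theta\cos\theta)\ind_W,\qquad p=(\sin^2\theta)\ind_W,
\end{gather*}
with $\wp=0$, $w_p=(-\sin^3\theta,\ \sin^2\theta\cos\theta)$, and
\begin{align*}
(m^k)_{k=0}^3&=(1,1,0,E_0)\,\ind_\Omega\LL^2
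+x\sin\theta\,(1,\cos^2\theta,\sin\theta\cos\theta,E_0)\,\delta_W,\\
(n^k)_{k=0}^3&=\frac{x\sin^2\theta}{\cos\theta}\,
(1,\cos^2\theta,\sin\theta\cos\theta,E_0)\,\delta_W.
\end{align*}
As $\epsilon\to0$, that is, as $M_0\to\infty$, the measures $\varrho$, $m^k$,
$n^k$ and $\wp$ converge vaguely, and the functions $u$, $v$, $p$ and $w_p$
converge pointwise, to those of this singular solution. In particular, the
pressure on the wedge tends to Newton's value $\sin^2\theta$.
\end{theorem}

\begin{remark}\label{rm41}
The rates obtained in \cite[Lemma 2.1]{QYZ} were not used above, but they can
be read off from \eqref{data} and \eqref{f}. The density $\rho_1=1/J$ behind
the shock satisfies
\begin{gather*}
\rho_1(\sigma-a)=\sigma(1+a\sigma)\to\frac{\sin\theta}{\cos^3\theta},\\
\epsilon\rho_1=\frac{P}{(1-J)(E_0'+P/2)}
\to\frac{2\sin^2\theta}{2E_0'+\sin^2\theta}.
\end{gather*}
\end{remark}

\end{document}
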